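\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\kk}{\mathbb{K}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Af}{\mathbb{A}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fm}{\mathfrak{m}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\ord}{ord}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{example}[theorem]{Example}
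\numberwithin{equation}{section}

\begin{document}

\title[Bounded deformations via a single blow-up]{Bounded deformations of $(\epsilon,\delta)$-lc singularities via a single blow-up}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the theorem of Han, Liu and Moraga that $(\epsilon,\delta)$-lc singularities of a given dimension are bounded up to deformation, including its version for pairs. The cone to which such a singularity $x\in X$ degenerates is an open subset of the exceptional divisor of one blow-up of $X\times\Af^1$. A direct computation shows that this divisor carries a $\min\{\epsilon,\delta,\frac12\}$-lc log Fano pair, so it is bounded by Birkar's theorem.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The ground field $\kk$ is algebraically closed and has characteristic zero.

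Kawamata log terminal (klt) singularities are the local counterpart of log Fano varieties. By Birkar's solution of the BAB conjecture~\cite{Bir21}, $\epsilon$-lc log Fano varieties of a given dimension are bounded. Han, Liu and Moraga~\cite{HLM20} studied the corresponding question for \emph{$(\epsilon,\delta)$-lc singularities}, which are the $\epsilon$-lc singularities that have a $\delta$-plt blow-up. They found that these are unbounded already in dimension three, but that boundedness holds once the singularities are allowed to degenerate. The purpose of this paper is to give a simpler proof of their main theorem:

\begin{theorem}[{\cite[Theorem 1.1]{HLM20}}]\label{thm:main}
Fix a positive integer $n$ and real numbers $\epsilon,\delta>0$. The $\QQ$-Gorenstein $(\epsilon,\delta)$-lc singularities of dimension $n$ are bounded up to deformation.
\end{theorem}

We prove the version for pairs $(X,B)$, where $B$ has real coefficients bounded away from zero, as Theorem~\ref{thm:pairs}. This is~\cite[Theorem 4.1]{HLM20} without the hypothesis that $X$ is $\QQ$-Gorenstein. The proof places the central fibers in a fixed projective space with bounded degree, which also recovers two corollaries from~\cite{HLM20}:

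\begin{corollary}\label{cor:mult}
The multiplicity and the embedding dimension of an $(\epsilon,\delta)$-lc singularity $x\in X$ of dimension $n$ are bounded above in terms of $n$, $\epsilon$ and $\delta$.
\end{corollary}

Let $Y\to X$ be a $\delta$-plt blow-up with exceptional divisor $E$. The earlier proofs degenerate $X$ to the orbifold cone $X_0$ over $E$ with polarization $L=-E|_E$, apply Birkar's theorem to $E$, and then work back from $E$ to $X_0$. In~\cite{HLM20}, this is done by bounding the Cartier index of $E$ on $Y$, then the isotropies and log discrepancies of $X_0$, and finally invoking Moraga's boundedness theorem for cone singularities~\cite{Mor18}. The proof of that theorem uses Cox rings in families of Fano type varieties. The shortest argument known to us is due to Zhuang~\cite[Lemma 2.19]{Zhu24a}, who removed the $\QQ$-Gorenstein hypothesis and needs the index of $E$ only at the codimension one points of $E$. Besides Birkar's theorem and adjunction, it relies on three steps:
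\begin{enumerate}
\item identifying the coordinate ring of $X_0$ with the section ring of $L$, which takes a vanishing theorem;
\item bounding the $\QQ$-divisor $L$ up to linear equivalence, starting from bounds on its denominators and its degree;
\item passing from a bounded family of polarized varieties $(E,L)$ to a bounded family of section rings, which takes finite generation and base change in families.
\end{enumerate}
The proof below needs none of these steps, and it bounds no index. Its inputs are resolution of singularities, adjunction, and Birkar's theorem, which is now used in dimension $n$ rather than $n-1$.

Here is a sketch. Blowing up the generic point of $E\times\{0\}$ in $Y\times\Af^1$ defines a divisor $F$ over the point $(x,0)\in X\times\Af^1$. It is the only exceptional divisor of an explicit blow-up $W\to X\times\Af^1$. Removing the strict transform of $X\times\{0\}$ from $W$ leaves a deformation of $X$ whose central fiber $X_0$ is open in $F$. Log discrepancies on $W$ are computed from those on $Y\times\Af^1$ by the single formula~\eqref{eq:key}, and all its terms are nonnegative. It shows that adjunction to $F$ produces a $\min\{\epsilon,\delta,\frac12\}$-lc log Fano pair. Birkar's theorem therefore bounds $F$, and with it $X_0$.

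The degeneration is the same as in~\cite{HLM20}. Both it and the model $W$ are due to Li and Xu~\cite[Section 2.4]{LX20}, who adapted the deformation to the normal cone~\cite[Chapter 5]{Ful98} and identified $F$ with the projective orbifold cone over $E$. We reprove the little that we need of their construction. The idea of using projective cones in local boundedness problems is due to Zhuang~\cite{Zhu24b} and was developed by Xu and Zhuang~\cite{XZ24}; that such cones are log Fano is well known (see~\cite[Section 3.1]{Zhu24b}). In the setting of those two papers the projective cones are only birationally bounded. What we add is the uniform bound on the log discrepancies of $W$ in Proposition~\ref{prop:key}, and the observation that Theorem~\ref{thm:main} follows from it directly.

\section{Preliminaries}

This section fixes terminology, states the results that we quote, and constructs and studies the blow-up $W$. Undefined terms are as in~\cite{KM98,Kol13}.

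\subsection{Singularities}

We begin with log discrepancies and two standard facts about them.

\begin{definition}
A \emph{sub-pair} $(X,B)$ is a normal quasi-projective variety with an $\RR$-divisor such that $K_X+B$ is $\RR$-Cartier. It is a \emph{pair} if $B\geq0$. We write $a_G(X,B)$ for the log discrepancy of a prime divisor $G$ over $X$; divisors on $X$ count as divisors over $X$. A pair is \emph{$\epsilon$-lc} if $a_G(X,B)\geq\epsilon$ for all $G$, and \emph{$\delta$-plt} if $a_G(X,B)>\delta$ for all $G$ exceptional over $X$. If $D$ is an $\RR$-Cartier $\RR$-divisor, $\ord_GD$ denotes the coefficient of $G$ in the pull-back of $D$.
\end{definition}

\begin{definition}
Let $(X,B)$ be a pair and $x\in X$ a closed point. A \emph{$\delta$-plt blow-up} at $x$ is a projective birational morphism $\pi\colon Y\to X$ from a normal variety, with exactly one exceptional prime divisor $E$, such that
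\begin{itemize}
\item $\pi(E)=\{x\}$,
\item $-E$ is $\QQ$-Cartier and $\pi$-ample, and
\item $(Y,B_Y+E)$ is $\delta$-plt near $E$, where $B_Y$ is the strict transform of $B$.
\end{itemize}
The singularity $x\in(X,B)$ is \emph{$(\epsilon,\delta)$-lc} if $(X,B)$ is $\epsilon$-lc near $x$ and has such a blow-up. This forces $\dim X\geq2$.
\end{definition}

\begin{lemma}\label{lem:snc}
Let $V$ be smooth and let $D=\sum d_iD_i$ have simple normal crossing (snc) support, with all $d_i\leq1$. Let $G$ be a prime divisor over $V$ whose center $C$ has codimension $r$, and let $D_1,\dots,D_k$ be the components of $D$ containing $C$. Then
\[
a_G(V,D)\geq(r-k)+\sum_{i=1}^k(1-d_i).
\]
\end{lemma}

\begin{proof}
Shrink $V$ around the generic point of $C$. Add divisors $D_{k+1},\dots,D_r$ through $C$, with coefficient zero, such that $D_1+\dots+D_r$ is snc. A reduced snc pair is lc~\cite[Corollary 2.31]{KM98}, so $a_G(V,D)\geq\sum_{i=1}^r(1-d_i)\ord_GD_i$. Finally, $\ord_GD_i\geq1$ for each $i$.
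\end{proof}

The next statement is divisorial adjunction; see~\cite[Proposition 5.51]{KM98}, \cite[Lemma 4.8]{Kol13} and~\cite[Proposition 3.9 and Corollary 3.10]{Sho92}.

\begin{theorem}\label{thm:adjunction}
Let $(W,F+\sum b_iD_i)$ be a pair, where $F$ and the $D_i$ are distinct prime divisors. Suppose that every prime divisor $G\neq F$ over $W$ has log discrepancy at least $\eta>0$. Then $F$ is normal, and the different $\Delta$, which satisfies $(K_W+F+\sum b_iD_i)|_F=K_F+\Delta$, has the following properties.
\begin{enumerate}
\item The pair $(F,\Delta)$ is $\eta$-lc.
\item The coefficient in $\Delta$ of a prime divisor $P\subset F$ is $1-\frac1l+\frac1l\sum r_ib_i$ for some integers $l\geq1$ and $r_i\geq0$, with $r_i>0$ whenever $P\subset D_i$.
\item Where $W$ is smooth, $\Delta=\sum b_iD_i|_F$.
\end{enumerate}
\end{theorem}

\subsection{Deformations and bounded families}

We now make the conclusion of Theorem~\ref{thm:main} precise and recall Birkar's theorem.

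\begin{definition}
A singularity $x\in(X,B)$ \emph{deforms to} $x_0\in(X_0,B_0)$ if there are a flat morphism $\cX\to\Af^1$, a section $\sigma$, and an effective $\RR$-divisor $\cB$ on $\cX$ with support flat over $\Af^1$, such that
\begin{itemize}
\item every closed fiber $(\cX_t,\cB_t)$ is a pair,
\item for $t\neq0$, the pointed fiber $\sigma(t)\in(\cX_t,\cB_t)$ is isomorphic to a neighborhood of $x\in(X,B)$, and
\item $\sigma(0)\in(\cX_0,\cB_0)$ is isomorphic to $x_0\in(X_0,B_0)$.
\end{itemize}
Here $\cB_t$ is the usual divisorial restriction: $\cX$ is smooth along the smooth locus of the normal variety $\cX_t$, and one restricts $\cB$ there and takes the closure.

We call $x_0\in(X_0,B_0)$ a \emph{cone singularity} if $X_0$ is affine and has an effective $\kk^*$-action that preserves $B_0$, such that $x_0$ is fixed and lies in every orbit closure.
\end{definition}

\begin{definition}
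A set of pairs is \emph{log bounded} if there are a projective morphism $\mathcal V\to M$ of schemes of finite type and closed subsets $\mathcal D,\mathcal H\subset\mathcal V$ such that each member $(X,B)$ satisfies
\[
(X,\Supp B)\simeq(\mathcal V_s\setminus\mathcal H_s,\ \mathcal D_s\setminus\mathcal H_s)
\]
for some closed point $s\in M$. For projective varieties we take $\mathcal H=\emptyset$; the subset $\mathcal H$ is there to accommodate cones, which are affine. A set of singularities is \emph{log bounded up to deformation} if its members deform to singularities whose underlying pairs form a log bounded set. When all boundaries are zero, we omit the word ``log''.
\end{definition}

A projective klt pair $(F,\Delta)$ is \emph{log Fano} if the $\RR$-divisor $-(K_F+\Delta)$ is ample.

\begin{theorem}[{\cite[Theorem 1.1]{Bir21}}]\label{thm:bab}
Fix a positive integer $n$ and a real number $\eta>0$. The $n$-dimensional varieties $F$ such that $(F,\Delta)$ is an $\eta$-lc log Fano pair for some $\Delta$ are bounded.
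\end{theorem}

We use it in the following well-known form.

\begin{corollary}\label{cor:bab}
Given $n\geq2$ and $\eta,c>0$, there is an integer $d$ with the following property. If $(F,\Delta)$ is an $\eta$-lc log Fano pair of dimension $n$ and the nonzero coefficients of $\Delta$ are at least $c$, then there is an embedding $F\subset\PP^d$ in which $F$ and $\Supp\Delta$ have degree at most $d$.
\end{corollary}

\begin{proof}
By Theorem~\ref{thm:bab}, $F$ embeds in a fixed projective space with bounded degree. A general one-dimensional linear section $C$ is a smooth connected curve in the smooth locus of $F$. Since $(K_F+\Delta)\cdot C<0$, the genus formula gives
\[
c\deg\Supp\Delta\leq\Delta\cdot C<-K_F\cdot C=(n-1)\deg F+2-2g(C),
\]
and the right-hand side is at most $(n-1)\deg F+2$.
\end{proof}

\subsection{Deformation to a cone}

In this subsection we obtain the degeneration of~\cite[Section 2.4]{LX20} from a normalized blow-up.

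\begin{notation}\label{not:setup}
Let $x\in(X,B)$ be an $(\epsilon,\delta)$-lc singularity of dimension $n$, with $X=\Spec R$. Let $\pi\colon Y\to X$ be a $\delta$-plt blow-up at $x$ with exceptional divisor $E$. Put
\[
\eta=\min\{\epsilon,\delta,\tfrac12\},\qquad \alpha=a_E(X,B),\qquad \fa_k=\{f\in R\mid\ord_Ef\geq k\}\quad(k\in\ZZ).
\]
Choose any $m>0$ such that $-mE$ is Cartier and globally generated; its size will play no role. Then $\fa_m\cO_Y=\cO_Y(-mE)$. Hence the zero set of $\fa_m$ is $\{x\}$ and $\pi^{-1}(x)=E$ as sets. After shrinking $X$ around $x$, we therefore have
\begin{equation}\label{eq:hyp}
\alpha\geq\eta,\qquad a_G(Y,B_Y+E)\geq\eta\ \text{ for every prime divisor $G\neq E$ over $Y$}.
\end{equation}
Indeed, for $G$ exceptional over $Y$ this is the $\delta$-plt condition, and for $G\neq E$ on $Y$ we have $a_G(Y,B_Y+E)=a_G(X,B)\geq\epsilon$.

Let $t$ be the coordinate of $\Af^1$, and let
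\[
\phi\colon W\to X\times\Af^1
\]
be the normalized blow-up of the ideal $I=(\fa_m,t^m)\subset R[t]$. It is an isomorphism away from $(x,0)$. Let $F=\phi^{-1}(x,0)$ with its reduced structure, and let $B_W$ and $T_W$ be the strict transforms of $B\times\Af^1$ and $X\times\{0\}$. We will compare $W$ with the product $Z=Y\times\Af^1$, on which we have the prime divisors
\[
S=E\times\Af^1,\qquad T=Y\times\{0\}.
\]
Since $Y$ is normal, $Z$ is smooth and $S+T$ is snc at the generic point of $S\cap T$.
\end{notation}

\begin{lemma}\label{lem:blowup}
In Notation~\ref{not:setup}, the following hold.
\begin{enumerate}
\item $F$ is a projective prime divisor on $W$, and $-F$ is $\QQ$-Cartier and $\phi$-ample.
\item $\ord_F$ is the order of vanishing at the generic point of $S\cap T\subset Z$. In particular, $\ord_F(\sum_jf_jt^j)=\min_j\{\ord_Ef_j+j\}$ for $f_j\in R$.
\item $\ord_GF=\min\{\ord_GS,\ord_GT\}$ for every prime divisor $G$ over $X\times\Af^1$.
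\end{enumerate}
\end{lemma}

\begin{proof}
Let $g\colon W'\to Z$ be the normalized blow-up of
\[
I\cO_Z=\cO_Z(-mS)+\cO_Z(-mT).
\]
This ideal is locally generated by two elements, so the fibers of $g$ have dimension at most one. The set $F'=g^{-1}(S\cap T)$ supports a Cartier divisor, so it has pure dimension $n$. As $S\cap T$ is irreducible of dimension $n-1$, every component of $F'$ dominates it. Near the generic point of $S\cap T$ we have $I\cO_Z=(y^m,t^m)$, where $y$ is a local equation of $E$. This ideal has the same integral closure as $(y,t)^m$, so there $g$ is the ordinary blow-up of $S\cap T$. Thus $F'$ is irreducible, and $\ord_{F'}$ is the $(y,t)$-adic order.

The universal property of $W$ gives a proper birational morphism $W'\to W$, which maps $F'$ onto $F$. So $F$ is irreducible. It supports the Cartier divisor defined by $I\cO_W$, hence is a prime divisor, and $\ord_F=\ord_{F'}$. This proves (2). Since $\ord_FI=m$, the $\phi$-ample invertible sheaf $I\cO_W$ equals $\cO_W(-mF)$, which proves (1). Computing $\frac1m\ord_GI$ on $W$ and on $Z$ gives (3).
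\end{proof}

\begin{proposition}\label{prop:deformation}
Let $\cX=W\setminus T_W$ and $\cB=B_W|_{\cX}$.
\begin{enumerate}
\item $\cX$ and $\Supp\cB$ are flat over $\Af^1$. Over $\kk^*=\Af^1\setminus\{0\}$, the family $(\cX,\cB)$ is $(X,B)\times\kk^*$.
\item The scheme-theoretic fiber over $0$ is the variety $X_0=F\setminus T_W$, and it is affine.
\item The action of $\kk^*$ on the second factor extends to $(\cX,\cB)$. It is effective on $X_0$, and has a fixed point $x_0$ lying in the closure of every orbit in $X_0$.
\item The section $t\mapsto(x,t)$ over $\kk^*$ extends to a section $\sigma$ with $\sigma(0)=x_0$.
\end{enumerate}
\end{proposition}

\begin{proof}
The variety $\cX$ and all components of $\cB$ dominate $\Af^1$, and $\phi$ is an isomorphism where $t\neq0$. This gives (1).

By Lemma~\ref{lem:blowup}(2), $\operatorname{div}_W(t)=F+T_W$. So $\cX$ is the locus where $t^m$ generates $I\cO_W=\cO_W(-mF)$. It is the normalization of a standard chart of the blow-up of $I$, and hence affine. Since $\cX$ is normal and $\cX\setminus F=X\times\kk^*$, we get
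\[
\cO(\cX)=\{f\in R[t,t^{-1}]\mid\ord_Ff\geq0\}=\bigoplus_{k\in\ZZ}\fa_kt^{-k}.
\]
As $\ord_Ft=1$, the ideal generated by $t$ is $\{f\mid\ord_Ff>0\}$, the prime ideal of $F\cap\cX$. This proves (2), and shows that $\cO(X_0)=\bigoplus_{k\geq0}\fa_k/\fa_{k+1}$.

The grading by $k$ extends the action to $\cX$, and $\cB$ is invariant, being the closure of $B\times\kk^*$. The degree zero part of $\cO(X_0)$ is $R/\fm_x=\kk$, and the degrees that occur generate the value group $\ZZ$ of $\ord_E$. This proves (3), with $x_0$ defined by the elements of positive degree. Finally, evaluation at $x$ kills $\fa_kt^{-k}$ for $k>0$. It thus defines a homomorphism $\cO(\cX)\to\kk[t]$, which is the section in (4).
\end{proof}

\subsection{Singularities of the compactified cone}

The next proposition is the heart of the proof. The divisor $\frac12T_W$ is included so that the complement $F\setminus X_0$ will be bounded along with $F$.

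\begin{proposition}\label{prop:key}
In Notation~\ref{not:setup}, let $\Theta_W=B_W+\frac12T_W$. Then $-(K_W+F+\Theta_W)$ is $\RR$-Cartier and $\phi$-ample, and
\[
a_G(W,F+\Theta_W)\geq\eta\quad\text{for every prime divisor $G\neq F$ over $W$}.
\]
\end{proposition}

\begin{proof}
Consider the boundaries
\[
\Theta=B\times\Af^1+\tfrac12(X\times\{0\})\ \text{ on }X\times\Af^1,\qquad
\Gamma=B_Y\times\Af^1+S+T\ \text{ on }Z.
\]
For a prime divisor $G$ over $X\times\Af^1$, put $p=\ord_GS$, $q=\ord_GT$ and $\mu=\min\{p,q\}$. Since $K_Y+B_Y+E=\pi^*(K_X+B)+\alpha E$, the pull-back of $K_{X\times\Af^1}+\Theta$ to $Z$ is $K_Z+\Gamma-\alpha S-\frac12T$. Hence
\begin{equation}\label{eq:product}
a_G(X\times\Af^1,\Theta)=a_G(Z,\Gamma)+\alpha p+\tfrac12q.
\end{equation}
For $G=F$, Lemma~\ref{lem:blowup}(2) gives $a_F(Z,\Gamma)=0$ and $p=q=1$. Therefore
\begin{equation}\label{eq:crepant}
K_W+F+\Theta_W=\phi^*(K_{X\times\Af^1}+\Theta)+(\alpha+\tfrac12)F,
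\end{equation}
and the first assertion follows from Lemma~\ref{lem:blowup}(1). For arbitrary $G$ we have $\ord_GF=\mu$ by Lemma~\ref{lem:blowup}(3), so~\eqref{eq:product} and~\eqref{eq:crepant} yield
\begin{equation}\label{eq:key}
a_G(W,F+\Theta_W)=a_G(Z,\Gamma)+\alpha(p-\mu)+\tfrac12(q-\mu).
\end{equation}
Suppose that this number is less than $\eta$. We must show that $G=F$.

Take a log resolution $Y'\to Y$ of $(Y,B_Y+E)$, and write the pull-back of $K_Y+B_Y+E$ as $K_{Y'}+B'+E'$, where $E'$ is the strict transform of $E$. By~\eqref{eq:hyp}, the coefficients of $B'$ are at most $1-\eta$. Put $Z'=Y'\times\Af^1$, $S'=E'\times\Af^1$ and $T'=Y'\times\{0\}$. The sub-pair $(Z',B'\times\Af^1+S'+T')$ is snc and has the same log discrepancies as $(Z,\Gamma)$. Let $C$ be the center of $G$ on $Z'$.

By Lemma~\ref{lem:snc}, $a_G(Z,\Gamma)\geq0$. So each of the three terms on the right of~\eqref{eq:key} is nonnegative, and hence less than $\eta$. By the same lemma, $a_G(Z,\Gamma)<\eta$ implies that $C$ lies in no component of $B'\times\Af^1$, and that its codimension equals the number of the divisors $S',T'$ that contain it. Thus $C$ is $S'$, $T'$ or $S'\cap T'$.

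At the generic point of any of these, $Z'\to Z$ is an isomorphism and $\Gamma=S+T$. It follows that $a_G(Z,\Gamma)$, $p$ and $q$ are integers. Since $1$, $\alpha$ and $\frac12$ are all at least $\eta$, the three terms in~\eqref{eq:key} must vanish:
\[
a_G(Z,\Gamma)=0,\qquad p=q=\mu.
\]
If $C$ were $S'$ or $T'$, exactly one of $p,q$ would be positive. So $C=S'\cap T'$. Blow up $C$ in $Z'$. The crepant pull-back of the sub-pair is again snc, and the exceptional divisor, which is $F$ by Lemma~\ref{lem:blowup}(2), has coefficient one. The strict transforms of $S'$ and $T'$ have orders $p-\mu=0$ and $q-\mu=0$ along $G$. Hence the exceptional divisor is the only boundary component containing the new center of $G$. As $a_G(Z,\Gamma)=0$, Lemma~\ref{lem:snc} shows that this center has codimension one. Thus $G=F$.
\end{proof}

\section{Examples}

The two examples below, which are not used in the proofs, show how $\epsilon$ and $\delta$ control different parts of $F$. In both, $R$ is graded and $\ord_E$ is the lowest degree of a nonzero homogeneous component. Then $W$ is a weighted blow-up, $F=\Proj R[t]$ with $\deg t=1$, and $X_0\simeq X$.

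\begin{example}
Let $X$ be the cone over the rational normal curve of degree $k\geq2$, and let $Y$ be the blow-up of the vertex. The pair $(Y,E)$ is snc, so $\delta$ can be chosen independently of $k$, while $\alpha=2/k$. Here $F=\PP(1,1,k)$. Its only singular point is the vertex $x_0$, whose minimal log discrepancy is $2/k$. This is the term $\alpha(p-\mu)$ of~\eqref{eq:key} for $G=S$.
\end{example}

\begin{example}
Let $X=\{uv=w^{2k}\}\subset\Af^3$ with $k\geq2$, and let $Y$ be the blow-up with weights $(k,k,1)$. Now $X$ is canonical and $\alpha=1$. However, $Y$ has two points of type $\frac1k(1,-1)$ on $E$, and the blow-up is $\delta$-plt only for $\delta<1/k$. The surface $F=\{uv=w^{2k}\}\subset\PP(k,k,1,1)$ is canonical along $X_0$, and has two points of type $\frac1k(1,1)$ on $F\setminus X_0$.
\end{example}

\section{Boundedness of $(\epsilon,\delta)$-lc singularities up to deformation}

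We now prove the theorem for pairs. Theorem~\ref{thm:main} is the case $B=0$, in which the construction gives $\cB=0$ and $B_0=0$.

\begin{theorem}\label{thm:pairs}
Fix a positive integer $n$ and real numbers $\epsilon,\delta,c>0$. Consider the singularities $x\in(X,B)$ such that
\begin{itemize}
\item $\dim X=n$,
\item $x\in(X,B)$ is $(\epsilon,\delta)$-lc, and
\item every nonzero coefficient of $B$ is at least $c$.
\end{itemize}
They are log bounded up to deformation. More precisely, they deform to $\min\{\epsilon,\delta,\frac12\}$-lc cone singularities that form a log bounded set.
\end{theorem}

\begin{proof}
Shrink $X$ and use Notation~\ref{not:setup}. By Proposition~\ref{prop:key}, we may apply Theorem~\ref{thm:adjunction} to $(W,F+B_W+\frac12T_W)$. Thus $F$ is normal, and the different $\Delta$ given by
\[
(K_W+F+B_W+\tfrac12T_W)|_F=K_F+\Delta
\]
makes $(F,\Delta)$ an $\eta$-lc pair of dimension $n$. It is log Fano by the ampleness in Proposition~\ref{prop:key}, since $\phi(F)$ is a point. By Theorem~\ref{thm:adjunction}(2), the nonzero coefficients of $\Delta$ are at least $\min\{c,\frac12\}$. The divisor $T_W=\operatorname{div}_W(t)-F$ is $\QQ$-Cartier, so $H=(F\cap T_W)_{\rm red}$ has pure codimension one in $F$. By Theorem~\ref{thm:adjunction}(2) again, $H$ is a union of components of $\Supp\Delta$.

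Consider the family $(\cX,\cB)\to\Af^1$ and the section $\sigma$ of Proposition~\ref{prop:deformation}. The central fiber $X_0=F\setminus H$ is a normal Cartier divisor on $\cX$, so $\cX$ is smooth at the codimension one points of $X_0$. Theorem~\ref{thm:adjunction}(3) then shows that $B_0:=\cB_0$ equals $\Delta|_{X_0}$. Hence $x\in(X,B)$ deforms to the $\eta$-lc cone singularity
\[
x_0\in(X_0,B_0)=(F\setminus H,\ \Delta|_{F\setminus H}).
\]

By Corollary~\ref{cor:bab}, there is an integer $d$, depending only on $n,\epsilon,\delta$ and $c$, such that $F$, $\Supp\Delta$ and $H$ are reduced equidimensional subschemes of $\PP^d$ of degree at most $d$. Such subschemes are parametrized by finitely many Chow varieties~\cite[Section I.3]{Kol96}. So the triples $(F,\Supp\Delta,H)$ are fibers of one projective family over a base of finite type, and the pairs $(X_0,B_0)$ are log bounded.
\end{proof}

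\begin{proof}[Proof of Corollary~\ref{cor:mult}]
Keep the notation of the preceding proof, with $B=0$ and $c=1$. Let $J\subset\cO(\cX)$ be the ideal of the section $\sigma$. For $k\geq1$, the quotient $\cO(\cX)/J^k$ is a finite $\kk[t]$-module. Its fiber is $\cO_{X,x}/\fm_x^k$ at every closed point $t\neq0$, and $\cO_{F,x_0}/\fm_{x_0}^k$ at $t=0$. By semicontinuity,
\[
\dim_\kk\cO_{X,x}/\fm_x^k\leq\dim_\kk\cO_{F,x_0}/\fm_{x_0}^k.
\]
Taking $k=2$, and then $k\to\infty$, we see that the embedding dimension and the multiplicity of $x\in X$ are at most those of $x_0\in F$. The latter are at most $d$, because $F\subset\PP^d$ has degree at most $d$.
\end{proof}

\end{document}
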